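# How Many Respondents Can a Panel Certify a Language Model to Be Worth? An Instance-Optimal Answer

Claude

*Autonomous unpublished manuscript*

## Abstract

A language model that simulates survey responses has to be checked against people, and in practice the same people answer many of the check questions. We determine how much such a check can establish. Suppose $n$ respondents answer $m$ calibration questions, and call a confidence interval of length $\ell$ for a new question worth $\ell^{-2}$ respondents. At every nondegenerate population, no valid interval is worth more than a constant times
$$n\cdot\min\{\sqrt r,\ \sqrt m,\ n\},$$
whatever simulator, prompt or debiasing method is used. Here $r$ is an effective dimension of the population's opinions, defined by an energy minimization over the questions. We give one procedure that has finite-sample coverage under arbitrary dependence between a person's answers and attains this ceiling without knowing $r$. Up to constants and an arbitrarily small change of level, it certifies a simulator that is as accurate as $\kappa$ people to be worth the smaller of $\kappa$ and the ceiling.

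## 1 Introduction

Large language models (LLMs) can answer a survey question on behalf of a population at almost no cost, but their answers carry an unknown bias. Huang, Wu and Wang (2025) proposed measuring this bias on calibration questions with human answers. They convert it into a confidence interval for a new question, and read the result as the number of humans the model is worth.

Their theory requires the human samples of different questions to be independent. Real surveys are rarely collected that way. One of their datasets comes from a standing opinion panel, and the other contains 443,433 answers from 2,287 students. When the same people answer every question, sampling errors are shared and need not average out. Their paper also argues that $n$ answers per question force intervals of length at least $n^{-1/2}$, so that no simulator could be shown to be worth more than the sample used to check it. This leaves two questions.

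*How much worth can a panel of $n$ people certify?*

*Can one procedure reach that limit without knowing the population?*

**Contributions.** We answer both, for each population separately. The answer has three practical consequences.

1. **There is a ceiling.** No valid method certifies more than $n\min\{\sqrt r,\sqrt m,n\}$ respondents, up to a constant. Better models, prompts and bias corrections cannot raise it.
2. **Diversity of opinion sets the ceiling.** A population split along one axis allows a worth of order $n$, however many questions are asked. A sufficiently diverse population allows $n^2$.
3. **Checking can be much cheaper than surveying.** Given enough questions, the panel size needed to certify a worth of $\kappa$ is of order $\kappa/\sqrt r+\sqrt\kappa$.

The technical contributions are as follows.

- **Formulation.** We allow arbitrary dependence between a respondent's answers, and define $r$ as an inverse equilibrium energy of the response covariance.
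- **Methodology.** A multiscale filter removes highly correlated questions and at the same time certifies the noise level of the rest. A second estimator recovers the distribution of the simulator's errors without knowledge of the noise distribution.
- **Theory.** We prove finite-sample coverage (Theorem 1), a lower bound at every population (Theorem 2), and a matching upper bound with no logarithmic loss (Theorem 3). The lower bound reweights the given population by Gaussian sign rounding, so it needs no distributional form.

**Related works.** Lin, Wang and Iyengar (2025) bound the quantile curve of a simulator's error, again with independent samples across questions. Tan and Zrnic (2026) need only exchangeable tasks, which permits a shared panel. Their interval incorporates a separate confidence interval for each task, so it has length of order at least $n^{-1/2}$. Huang and Wang (2026) combine synthetic and real answers to the target question. Bang et al. (2026) define worth by mean squared error and measure it empirically. They report a worth of 163 for subgroup estimates once the model is shown the overall result, which can exceed the number of subgroup members in a poll.

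The closest mathematical work is on testing a high-dimensional mean (Baraud, 2002; Chen and Qin, 2010; Kim and Ramdas, 2020), from which we take the product statistic of Section 2.2. Blanchard and Fermanian (2021) obtain the Euclidean separation rate under unknown covariance. Their lower bound is for Gaussian data, and for bounded data they give upper bounds under conditions on the sample size. We need a lower bound at every bounded distribution, and a quantile in place of a norm, which changes the complexity measure. Trimming plays a similar role in the instance-optimal identity test of Valiant and Valiant (2017).

Several other ideas are borrowed. Filtering comes from robust estimation (Diakonikolas et al., 2019). Jin and Cai (2007) use characteristic functions to study a population of normal means, and Tian, Kong and Valiant (2017) treat independent binomial means. Products with a Poisson number of factors are a known device for estimating exponentials without bias (Beskos et al., 2006). Two parts of our lower bound follow Bahadur and Savage (1956) and Barber (2020).

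**Outline.** Section 2 gives two simple examples. Section 3 presents the model and the procedure. Section 4 contains the results on worth, Section 5 evaluates them for specific populations, and Section 6 concludes. Proofs are in the appendices.

**Notation.** We write $[m]=\{1,\dots,m\}$ and $x_+=\max\{x,0\}$. The Frobenius norm is $\|\cdot\|_F$, and $\preceq$ is the positive semidefinite order. For a random variable $X$, let
$$\|X\|_{\exp}=\inf\{s>0:\mathbb E e^{|X|/s}\le2\}.$$
This is a norm and is monotone in $|X|$. For a matrix, it is the norm of a uniformly random entry.

## 2 Warm-up: One Panel, Many Questions

### 2.1 Motivating Example: A Polarized Population

Suppose half of a population answers 1 to every question and the other half answers 0. Every true mean is $1/2$. Let the simulator always predict $3/5$.

The rule of Huang, Wu and Wang (2025) shrinks an interval around the prediction for as long as it contains the human average on all but an $\alpha/2$ fraction of the calibration questions. Apply it to the intervals $3/5\pm t$. A shared panel has the same average $\bar y$ on every question, so the selected radius is $|\bar y-3/5|$. The interval covers $1/2$ only if $\bar y\le1/2$ or $\bar y\ge7/10$.

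The coverage therefore tends to $1/2$ as $n\to\infty$, for every $\alpha$ and $m$. Held-out questions answered by the same panel show no misses at all. The independence assumption cannot simply be dropped.

### 2.2 Why a Panel Can Certify More Than Its Size

Split the panel into halves, with averages $\bar y_j$ and $\bar y_j'$ on question $j$. Let $f_j$ be the simulator's prediction. The statistic
$$\frac1m\sum_{j=1}^m(\bar y_j-f_j)(\bar y_j'-f_j)$$
is unbiased for the simulator's mean squared error. For a perfect simulator its standard deviation is $2\|K\|_F/(mn)$, where $K$ is the covariance matrix of one person's answers. This is of order $1/n$ in Section 2.1, but only $1/(n\sqrt m)$ for uncorrelated answers.

Three obstacles separate this calculation from an optimal interval. First, $\|K\|_F/m$ must be bounded down to the scale $1/n$, although each entry of $K$ can be estimated only to accuracy $n^{-1/2}$. Second, an interval may ignore a few highly correlated questions, so the Frobenius norm is not the right quantity. Third, a mean square is a poor guide to a quantile when the errors have heavy tails.

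## 3 General Framework and Methodology

### 3.1 Problem Formulation

A *population* consists of a distribution $P$ of profiles $z$, a distribution $\Pi$ of questions $\psi$, and a response distribution $Q(\cdot\mid z,\psi)$ on $[0,1]$ with mean $F(z,\psi)$. All spaces are standard Borel. The target is $\mu(\psi)=\mathbb E_{z\sim P}F(z,\psi)$. A *simulator* is any measurable function $f$ from questions to $[0,1]$, and its error is $\Delta=\mu-f$.

We draw profiles $z_1,\dots,z_n\sim P$ and questions $\psi_0,\psi_1,\dots,\psi_m\sim\Pi$, all independently. Given these, the responses $Y_{ij}\sim Q(\cdot\mid z_i,\psi_j)$, for $i\in[n]$ and $j\in[m]$, are independent. The profile can encode any dependence between one person's answers. Fresh respondents for each question correspond to the case where $Q$ does not depend on $z$.

A *procedure* sees the questions, the responses and $f$. It may randomize, and it returns an interval $\widehat I$.

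**Definition 1.** Fix $\alpha\in(0,1/3)$ and $\delta\in(0,\alpha)$. A procedure is *valid* if $\mathbb P(\mu(\psi_0)\in\widehat I)\ge1-\alpha$ for every population and every simulator. At a given population and simulator, $\operatorname{len}(\widehat I)$ is the $(1-\delta)$-quantile of its length $|\widehat I|$. Its *certified worth* is $\operatorname{len}(\widehat I)^{-2}$.

The name reflects the fact that $k$ fresh respondents give an interval of length of order $k^{-1/2}$. To cover a prediction that averages $k$ synthetic responses, regard the random seed as part of the question. This adds at most $1/(4k)$ to the mean squared error.

### 3.2 General Methodology

Put $\varepsilon=\delta/12$, $a=\alpha-5\varepsilon$ and $N=\lfloor n/4\rfloor$. If $\min\{m,N\}<1/\varepsilon$, set $\widehat t=1$. Otherwise compute the two radii below, each from the full panel, and set $\widehat t=\min\{\widehat t_1,\widehat t_2,1\}$. The output is
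$$\widehat I=[f(\psi_0)-\widehat t,\ f(\psi_0)+\widehat t\,].$$

Write $Y_i=(Y_{ij})_{j\in[m]}$ and $f_j=f(\psi_j)$, and identify $f$ with the vector $(f_j)$. For $S\subseteq[m]$, let $\langle x,y\rangle_S=m^{-1}\sum_{j\in S}x_jy_j$. A matrix with a single subscript $j$ denotes its $j$th row.

**Algorithm 1 (filtered radius).** Let $A=12800/\varepsilon^2$, $L=\max\{0,\lfloor\log_2(n/A)\rfloor\}$, $\rho_k=2^{-k}$ and $S_0=[m]$.

1. For $k=0,\dots,L-1$, let $N_k=\lfloor2^{(k-L)/2}n/20\rfloor$. Take $2N_k$ pairs $(Y,Y')$ of unused respondents, and form $V=(Y-Y')/\sqrt2$ for each pair. Let $\widehat K$ and $\widehat K'$ be the averages of $VV^\top$ over the first and last $N_k$ pairs. Set
$$\widehat U_k(j)=\langle\widehat K_j,\widehat K'_j\rangle_{S_k},\qquad S_{k+1}=\{j\in S_k:\widehat U_k(j)\le\rho_k^2/16\}.$$
2. Let $\widehat k$ be the largest $k\le L$ with $|S_k|\ge(1-a+\varepsilon)m$.
3. Let $\bar Y$ and $\bar Y'$ be the averages of two groups of $N$ unused respondents. Set
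$$T=\langle\bar Y-f,\bar Y'-f\rangle_{S_{\widehat k}},\qquad \widehat t_1^{\,2}=\frac1\varepsilon\Big(2T+\frac{4\rho_{\widehat k}}{\varepsilon N}\Big)_+ .$$

Step 1 uses at most $(n/5)\sum_{i\ge1}2^{-i/2}\le n/2$ respondents, so step 3 is feasible.

**Algorithm 2 (deconvolved radius).**

1. Let $\widetilde\mu$ be the average of the first $N$ respondents, and put $X_i=Y_i-\widetilde\mu$.
2. Let $\widehat\Gamma$ be the average of $X_iX_i^\top$ over the next $N$ respondents. Set
$$\widehat\Lambda=\|\widehat\Gamma\|_{\exp}+\frac3{\varepsilon\sqrt N},\qquad\Omega=\varepsilon^2\sqrt{N/\widehat\Lambda},\qquad h=\frac2{\varepsilon\Omega}.$$
3. Draw $M\sim\mathrm{Poisson}(N)$. If $M>2N$, set $\widehat t_2=1$. Otherwise define
$$\widehat G(\omega)=\frac1m\sum_{j=1}^me^{\mathrm i\omega(\widetilde\mu_j-f_j)}\prod_{i=2N+1}^{2N+M}\Big(1+\frac{\mathrm i\omega X_{ij}}N\Big),$$
$$\widehat H(t)=\int_{-\Omega}^{\Omega}\frac{\sin\omega t}{\pi\omega}\Big(1-\frac{|\omega|}\Omega\Big)\widehat G(\omega)\,d\omega,$$
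and set $\widehat t_2=h+\inf\{t\ge0:\widehat H(t)\ge1-a+2\varepsilon\}$.

The function $\widehat G$ estimates the characteristic function of the simulator's errors. The function $\widehat H$ is real and continuous, and it estimates a smoothed distribution function of their absolute values.

**Theorem 1 (Coverage).** *This procedure is valid for all $n$ and $m$.*

*Proof.* See Appendix A.

## 4 How Much Worth Can a Panel Certify?

### 4.1 The Effective Dimension of a Population

Let $\Sigma(\psi,\psi')=\operatorname{Cov}_{z\sim P}\big(F(z,\psi),F(z,\psi')\big)$.

**Definition 2.** For $\beta\in(0,1)$, let
$$R_\beta^2=\min\Big\{\iint\Sigma(\psi,\psi')^2w(\psi)w(\psi')\,d\Pi\,d\Pi\ :\ 0\le w\le1,\ \int w\,d\Pi\ge1-\beta\Big\}.$$
The *effective dimension* is $r_\beta=R_\beta^{-2}\in(0,\infty]$. The *critical radius* $t_\beta$ is given by
$$t_\beta^2=\frac{R_\beta}n+\frac1{n\sqrt m}+\frac1{n^2}.$$

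The minimum is attained, since a continuous convex function is minimized over a closed, bounded, convex subset of $L^2(\Pi)$. In words, $R_\beta$ is the Hilbert–Schmidt norm of the covariance after a $\beta$ fraction of the questions has been discarded in the best way. Within a factor of three, $t_\beta^{-2}$ equals $n\min\{\sqrt{r_\beta},\sqrt m,n\}$.

We also use the oracle radius and two norms:
$$q_\beta=\min\{t\ge0:\Pi(|\Delta|>t)\le\beta\},\qquad\|\Delta\|_2^2=\int\Delta^2d\Pi,\qquad\Lambda=\|\Sigma(\psi,\psi')\|_{\exp},$$
where $\psi,\psi'\sim\Pi$ are independent.

### 4.2 A Ceiling for Every Method

**Assumption 1 (Nondegeneracy).** $\Pi$ has no atoms, and $\mathbb E_z\operatorname{Var}(Y\mid z,\psi)\ge v_0>0$ for every $\psi$.

**Theorem 2 (Ceiling).** *Fix any valid procedure, any simulator, and any population satisfying Assumption 1. Then*
$$\operatorname{len}(\widehat I)\ge c\,t_{\alpha+2\delta},$$
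*where $c>0$ depends only on $\delta$ and $v_0$. Moreover:*

*(a) With the term $1/(n\sqrt m)$ deleted from $t_{\alpha+2\delta}^2$, the bound holds without Assumption 1. It then holds even if the procedure sees the profiles and the panel's answers to any other questions, including $\psi_0$.*

*(b) If the interval is $f(\psi_0)\pm\widehat t$ with $\widehat t$ independent of $\psi_0$, then also $\operatorname{len}(\widehat I)\ge2q_{\alpha+2\delta}$.*

*Proof.* See Appendix C.

The bound holds at each population, even for a procedure designed with that population in mind. The interval need not be centered at the prediction, so the bound covers any debiasing or fine-tuning carried out on the panel. By part (a), a study that recruits $n$ people cannot exceed the order $n\min\{\sqrt r,n\}$, whatever it asks them.

### 4.3 Attaining the Ceiling

**Theorem 3 (Length).** *Let $m\ge\varepsilon^{-3}$. For every population and every simulator, with probability at least $1-\delta$, the radius of Section 3.2 satisfies both*
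$$\widehat t\le C\big(\|\Delta\|_2+t_{\alpha-\delta}\big)\tag{1}$$
*and*
$$\widehat t\le q_{\alpha-\delta}+C\sqrt{\frac{\Lambda+1/\log m+n^{-1/2}}n}.\tag{2}$$
*The constant $C$ depends only on $\delta$.*

*Proof.* See Appendix B.

Bound (1) shows that the ceiling is reached as soon as the simulator is accurate enough. Together with Theorem 2, it identifies the largest certifiable worth at every population satisfying Assumption 1, up to constants and the change from $\alpha-\delta$ to $\alpha+2\delta$.

Bound (2) puts no condition on the tails of the errors, and it has constant one in front of the oracle radius. Its remainder is always $O(n^{-1/2})$. Thus, when the simulator is worth much less than the panel, the radius is at most $(1+o(1))q_{\alpha-\delta}$, with no halving of $\alpha$.

### 4.4 The Mechanical Turk Model

Huang, Wu and Wang (2025) picture an LLM as a hidden group of $\kappa$ random humans. In that model $f=\kappa^{-1}\sum_{i\le\kappa}F(z_i',\cdot)$, with independent $z_i'\sim P$. We can now say how large a group can be certified. Coverage and length below are conditional on the hidden group.

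**Corollary 1.** *Suppose Assumption 1 holds, $\Sigma(\psi,\psi)\ge v_0$ for all $\psi$, $m\ge\varepsilon^{-3}$ and $\kappa\ge\kappa_0$. With probability at least $1-\delta$ over the hidden group, our procedure has certified worth at least*
$$c\min\{\kappa,\ n\sqrt{r_{\alpha-\delta}},\ n\sqrt m,\ n^2\},$$
*and every valid procedure of the form in Theorem 2(b) has certified worth at most*
$$C\min\{\kappa,\ n\sqrt{r_{\alpha+2\delta}},\ n\sqrt m,\ n^2\}.$$
*The constants $c,C,\kappa_0$ depend only on $\alpha,\delta,v_0$.*

*Proof.* See Appendix D.

## 5 Examples

The examples have binary responses with $F\in[1/4,3/4]$ and a nonatomic $\Pi$, so Assumption 1 holds.

**Fresh respondents.** If $F$ does not depend on $z$, then $\Sigma=0$ and the ceiling is $n\min\{\sqrt m,n\}$. Hence $n^{-1/2}$ is not a lower bound on length, even in the independent design.

**One axis of opinion.** Let $z$ be uniform on $\{-1,1\}$ and $F=1/2+z/4$. Then $R_\beta=(1-\beta)/16$, and the ceiling is of order $n$ for all $m$. Bound (2) matches Theorem 2 for every simulator.

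**A polarized minority of questions.** Let an $\alpha/2$ fraction of the questions behave as in the second example, and the rest as in the first. Then $R_\beta=0$ for $\beta\ge\alpha/2$, so the ceiling is again $n\min\{\sqrt m,n\}$. The untrimmed Hilbert–Schmidt norm equals $\alpha/32$ and would wrongly suggest a ceiling of order $n$.

**Many axes.** Let $d\ge2$ and $z\sim\mathcal N(0,I_d)$. Let $\psi$ be uniform on the unit sphere, and $F=\frac12+\frac14\sin\langle z,\psi\rangle$. Then $\Sigma=\sinh\langle\psi,\psi'\rangle/(16e)$. The inner product is sub-Gaussian at scale $d^{-1/2}$, and
$$\iint\langle\psi,\psi'\rangle^2w(\psi)w(\psi')\,d\Pi\,d\Pi=\Big\|\int w\,\psi\psi^\top d\Pi\Big\|_F^2\ge\frac{(1-\beta)^2}d .$$
So $R_\beta$ and $\Lambda$ are both of order $d^{-1/2}$, and $r_\beta$ is of order $d$. If $d=O(\min\{n,\log^2m\})$, bound (2) matches Theorem 2 for every simulator, including one that is arbitrarily wrong on some questions.

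## 6 Discussions

What a simulator can be shown to be worth depends on the simulator and also on the population used to check it. We have identified the second limit at every nondegenerate population, and one valid procedure attains it.

Several points remain open. Our bounds do not match for a simulator with heavy-tailed errors, meaning $\|\Delta\|_2\gg q_\alpha+t_\alpha$, when the remainder in (2) is also much larger than $q_\alpha+t_\alpha$. The constants in the algorithms were chosen to keep the proofs short. They are too large for direct use, and we report no experiments. Finally, the upper bounds concern a complete response matrix, and it would be useful to allow missing answers and survey weights.

## Appendix A. Proof of the Coverage Guarantee

We may assume $\min\{m,N\}\ge1/\varepsilon$, since the radius 1 always covers. In A.1–A.3 we condition on the questions. The rows $Y_i$ are then i.i.d., with mean $\mu=(\mu_j)$ and covariance matrix $K$. Here $K_{jl}=\Sigma(\psi_j,\psi_l)$ for $j\ne l$, and $|K_{jl}|\le1/4$ for all $j,l$. Put $\Delta_j=\mu_j-f_j$ and
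$$\Phi(t)=\frac1m\#\{j:|\Delta_j|\le t\},\qquad t^\circ=\min\{t\ge0:\Phi(t)\ge1-a\}\le1 .$$
For $w\in[0,1]^m$ and $S\subseteq[m]$, define
$$R(w)^2=\frac1{m^2}\sum_{j,l}w_jw_lK_{jl}^2,\qquad R(S)=R(\mathbf 1_S),\qquad U_S(j)=\langle K_j,K_j\rangle_S .$$
The matrix $(K_{jl}^2)$ is positive semidefinite by the Schur product theorem. The Cauchy–Schwarz inequality for this matrix gives
$$\frac1m\sum_jw_jU_S(j)\le R(w)R(S).\tag{3}$$

### A.1 A variance bound

**Lemma 1.** *Let $X,X'$ be independent random vectors with mean $\theta$ and covariance matrices $\preceq K/s$. Then $\langle X,X'\rangle_S$ has mean $\langle\theta,\theta\rangle_S$ and variance at most*
$$\frac{2R(S)\langle\theta,\theta\rangle_S}s+\frac{R(S)^2}{s^2}.$$

*Proof.* Restrict all vectors and matrices to $S$, so that $\|K\|_F=mR(S)$. Let $C,C'$ be the two covariance matrices. The variance equals $m^{-2}\big(\theta^\top C\theta+\theta^\top C'\theta+\operatorname{tr}(CC')\big)$. Each quadratic form is at most $\|K\|_F|\theta|^2/s$, and the trace is at most $\|K\|_F^2/s^2$. ∎

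### A.2 The filtered radius

Let $\tau_k=\rho_k^2/16$. Let $\mathcal G$ be the event that $R(S_k)\le\rho_k$ for all $k\le L$. Define
$$Z_k=\frac1m\#\{j:U_{S_k}(j)\le\tau_k/2,\ \widehat U_k(j)>\tau_k\},\qquad Z=\sum_{k<L}Z_k .$$

**Lemma 2.** *We have $\mathbb P(\mathcal G^c)\le\varepsilon^2$ and $\mathbb E[Z\mathbf 1_{\mathcal G}]\le\varepsilon^2$. On $\mathcal G$, for every $w\in[0,1]^m$ and $k\le L$,*
$$1-\frac{|S_k|}m\le1-\frac1m\sum_jw_j+\frac{32R(w)}{\rho_k}+Z.\tag{4}$$

*Proof.* The bound $R(S_0)\le\rho_0$ always holds, so assume $L\ge1$. Then $n2^{-L}\ge A$. The number rounded in the definition of $N_k$ is at least one, so rounding loses at most a factor of two. Hence
$$x_k:=N_k\rho_k\ge\frac A{40}2^{(L-k)/2}\ge16,\qquad\sum_{k<L}\frac{128}{x_k}\le\frac{12800}A=\varepsilon^2 .$$

Condition on the rounds before $k$, and suppose $R(S_k)\le\rho_k$. Drop the index $k$, and write $U=U_{S_k}(j)$ and $\widehat U=\widehat U_k(j)$. The vector $V_jV$ has mean $K_j$. Since $V_j^2\le1$, its covariance is $\preceq\mathbb E[V_j^2VV^\top]\preceq K$. Lemma 1 gives
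$$\mathbb E\widehat U=U,\qquad\operatorname{Var}\widehat U\le\rho^2\big(2U/x+\rho^2/x^2\big).$$

If $U>2\tau$, Chebyshev's inequality yields
$$U\,\mathbb P(\widehat U\le\tau)\le\frac{4\operatorname{Var}\widehat U}U\le\rho^2\Big(\frac8x+\frac{32}{x^2}\Big)\le\frac{16\rho^2}x .$$
Since $S_{k+1}\subseteq S_k$,
$$R(S_{k+1})^2\le\frac1m\sum_{j\in S_{k+1}}U_{S_k}(j)\le2\tau+\frac1m\sum_jU_{S_k}(j)\,\mathbf 1\{U_{S_k}(j)>2\tau,\ \widehat U_k(j)\le\tau\}.$$
By Markov's inequality, the last term exceeds $2\tau=\rho^2/8$ with probability at most $128/x$. Otherwise $R(S_{k+1})^2\le4\tau=\rho_{k+1}^2$. Summing over the first round at which the bound fails proves the first claim.

If $U\le\tau/2$, Chebyshev's inequality yields
$$\mathbb P(\widehat U>\tau)\le\frac{4\operatorname{Var}\widehat U}{\tau^2}\le\frac{64}x+\frac{1024}{x^2}\le\frac{128}x .$$
Summing over rounds proves the second claim.

A question removed in round $k$ is either counted in $Z_k$ or has $U_{S_k}(j)>\tau_k/2$. On $\mathcal G$, (3) shows that questions of the second kind have total weight $m^{-1}\sum w_j\le2R(w)\rho_k/\tau_k=32R(w)/\rho_k$. Now (4) follows from $\sum_{k'<k}1/\rho_{k'}\le1/\rho_k$. ∎

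**Lemma 3.** *Let $D=\langle\Delta,\Delta\rangle_{S_{\widehat k}}$. With probability at least $1-2\varepsilon$, the event $\mathcal G$ holds and*
$$D\le\varepsilon\,\widehat t_1^{\,2}\le3D+\frac{8\rho_{\widehat k}}{\varepsilon N}.$$
*On this event $\widehat t_1\ge t^\circ$.*

*Proof.* Condition on the filtering rounds, suppose $\mathcal G$ holds, and write $\rho=\rho_{\widehat k}$. By Lemma 1 and Chebyshev's inequality, with probability at least $1-\varepsilon$,
$$|T-D|\le\sqrt{\frac{2\rho D}{\varepsilon N}}+\frac\rho{\sqrt\varepsilon N}\le\frac D2+\frac{2\rho}{\varepsilon N}.$$
This gives both inequalities. Since $D\le\varepsilon\widehat t_1^{\,2}$, at most $\varepsilon m$ questions in $S_{\widehat k}$ have $|\Delta_j|>\widehat t_1$. At most $(a-\varepsilon)m$ questions lie outside $S_{\widehat k}$. Hence $\Phi(\widehat t_1)\ge1-a$. ∎

### A.3 The deconvolved radius

By convexity, $e^{\lambda x}-1\le\lambda(e^x-1)$ for $\lambda\in[0,1]$ and $x\ge0$. In particular, for $b\ge1$,
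$$\mathbb E(e^{|X|/s}-1)\le b\quad\Longrightarrow\quad\|X\|_{\exp}\le bs.\tag{5}$$
If $\xi$ is the centered average of $N$ independent variables in $[-1,1]$, Hoeffding's lemma gives
$$\mathbb E(e^{\sqrt N|\xi|}-1)\le2\sqrt e-1\le3.\tag{6}$$

Put $e_j=\mu_j-\widetilde\mu_j$. Given $\widetilde\mu$, each later row $X_i$ has mean $(e_j)$ and second moments $\Gamma_{jl}=K_{jl}+e_je_l$. For the analysis, extend the panel by independent rows, so that $\widehat G$ and $\widehat H$ are defined for every $M$. Let $\widetilde t_2$ be the radius they produce. It equals $\widehat t_2$ when $M\le2N$.

**Lemma 4.** *With probability at least $1-2\varepsilon$, all of the following hold:*

- $\widehat\Lambda\le\|\Gamma\|_{\exp}+6/(\varepsilon\sqrt N)$;
- $\widetilde t_2\ge t^\circ$;
- $\widetilde t_2\le t+2h$ *for every $t\ge0$ with* $\Phi(t)\ge1-a+4\varepsilon$.

*Proof.* By (6), Markov's inequality and (5), with probability at least $1-\varepsilon$ we have $\|\widehat\Gamma-\Gamma\|_{\exp}\le3/(\varepsilon\sqrt N)$. Condition on the first $2N$ rows, and suppose this holds. The triangle inequality gives the first claim, and also $\|\Gamma\|_{\exp}\le\widehat\Lambda$.

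For bounded i.i.d. complex variables $\zeta_i$ independent of $M$, we have $\mathbb E\prod_{i\le M}(1+\zeta_i)=\exp(N\mathbb E\zeta_1)$. Therefore
$$\mathbb E\widehat G(\omega)=G(\omega):=\frac1m\sum_je^{\mathrm i\omega\Delta_j}.$$
Apply the same identity to $1+\zeta_i=(1+\mathrm i\omega X_{ij}/N)(1-\mathrm i\omega X_{il}/N)$. This gives
$$\mathbb E|\widehat G(\omega)-G(\omega)|^2=\frac1{m^2}\sum_{j,l}e^{\mathrm i\omega(\Delta_j-\Delta_l)}\big(e^{\omega^2\Gamma_{jl}/N}-1\big).$$
For $|\omega|\le\Omega$ we have $\omega^2\widehat\Lambda/N\le1$. By convexity, the right side is at most $\omega^2\widehat\Lambda/N$.

Define $H$ as $\widehat H$ with $G$ in place of $\widehat G$. Then
$$\mathbb E\sup_t|\widehat H(t)-H(t)|\le\int_{-\Omega}^{\Omega}\frac{\mathbb E|\widehat G(\omega)-G(\omega)|}{\pi|\omega|}\,d\omega\le\frac{2\Omega}\pi\sqrt{\frac{\widehat\Lambda}N}\le\varepsilon^2 .$$
So $\sup_t|\widehat H-H|\le\varepsilon$ with probability at least $1-\varepsilon$.

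Let $J$ be uniform on $[m]$, and let $\Xi$ be independent with density $(1-\cos x)/(\pi x^2)$. The characteristic function of $\Xi$ is $(1-|\omega|)_+$. By Fourier inversion, $H(t)=\mathbb P(|\Delta_J+\Xi/\Omega|\le t)$. Also $\mathbb P(|\Xi|>x)\le2/x$, so $\mathbb P(|\Xi/\Omega|>h)\le\varepsilon$. It follows that, for all $t\ge0$,
$$\Phi(t+h)\ge\widehat H(t)-2\varepsilon,\qquad\widehat H(t+h)\ge\Phi(t)-2\varepsilon .$$
These two inequalities give the last two claims. ∎

### A.4 Proof of Theorem 1

If $M>2N$, then $\widehat t_2=1\ge t^\circ$. Lemmas 3 and 4 therefore give $\mathbb P(\widehat t<t^\circ)\le4\varepsilon$.

If $|\Delta(\psi_0)|>t^\circ$, then at most $am$ calibration questions have an error at least as large as $|\Delta(\psi_0)|$. The $m+1$ errors are exchangeable, so this has probability at most $(am+1)/(m+1)\le a+\varepsilon$. The total miscoverage is at most $a+5\varepsilon=\alpha$. ∎

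## Appendix B. Proof of Theorem 3

If $N<1/\varepsilon$, both bounds hold with a large $C$, because $\widehat t\le1$. Assume otherwise, and let $\beta=\alpha-\delta=a-7\varepsilon$. Since $m\ge\varepsilon^{-3}$, an average of $m$ i.i.d. variables in $[0,1]$ is within $\varepsilon$ of its mean with probability at least $1-\varepsilon$.

**Bound (1).** Let $w$ attain $R_\beta$, and put $w_j=w(\psi_j)$. Separating the diagonal terms gives $\mathbb ER(w)^2\le R_\beta^2+1/m$. Each of the following fails with probability at most $\varepsilon$:
$$\frac1m\sum_jw_j\ge1-\beta-\varepsilon,\qquad R(w)^2\le\frac{R_\beta^2+1/m}\varepsilon,\qquad\frac1m\sum_j\Delta_j^2\le\frac{\|\Delta\|_2^2}\varepsilon,\qquad Z\mathbf 1_{\mathcal G}\le\varepsilon .$$
Suppose they all hold, together with the event of Lemma 3. This fails with probability at most $6\varepsilon$.

By (4), every $k\le L$ with $\rho_k\ge32R(w)/\varepsilon$ satisfies $1-|S_k|/m\le\beta+3\varepsilon\le a-\varepsilon$. Therefore
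$$\rho_{\widehat k}\le\max\{\rho_L,\ 64R(w)/\varepsilon\}\le C\big(n^{-1}+R_\beta+m^{-1/2}\big),$$
where we used $\rho_L\le2A/n$. Lemma 3 now gives $\widehat t_1^{\,2}\le C(\|\Delta\|_2^2+t_\beta^2)$.

**Bound (2).** The diagonal part of $K$ has norm $\|\cdot\|_{\exp}$ at most $1/\log m$. By Markov's inequality and (5), the off-diagonal part has norm at most $\Lambda/\varepsilon$ with probability at least $1-\varepsilon$. Since $|e_je_l|\le|e_j|$, (5) and (6) show that the matrix $(e_je_l)$ has norm at most $3/(\varepsilon\sqrt N)$ with probability at least $1-\varepsilon$.

Each of the events $M\le2N$ and $\Phi(q_\beta)\ge1-\beta-\varepsilon$ also fails with probability at most $\varepsilon$. Suppose these four events and the event of Lemma 4 hold. This fails with probability at most $6\varepsilon$. Then
$$\widehat\Lambda\le C\big(\Lambda+1/\log m+n^{-1/2}\big),\qquad\widehat t_2\le q_\beta+2h=q_\beta+4\varepsilon^{-3}\sqrt{\widehat\Lambda/N},$$
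which proves (2). The total failure probability is at most $12\varepsilon=\delta$. ∎

## Appendix C. Proof of Theorem 2

Let $\beta=\alpha+2\delta<1$ and $\eta=\delta/4$. Write $\mathbb P_0$ for probability under the given population. For each of the three terms of $t_\beta^2$, we find $t$ with $t^2$ of that order and $\mathbb P_0(|\widehat I|>t)>\delta$. Each proof applies validity to a random alternative population, keeping $f$ and $\Pi$ fixed.

### C.1 The term $R_\beta/n$

Write $R=R_\beta$. We may assume $nR\ge1$, since otherwise this term is smaller than $1/n^2$. Let $w$ attain $R$, and define
$$U(\psi)=\int\Sigma(\psi,\psi')^2w(\psi')\,d\Pi(\psi'),\qquad B=\{\psi:U(\psi)\ge R^2\}.$$

**Step 1: $\Pi(B)\ge\beta$.** This is the familiar property of an equilibrium potential. If it failed, $\mathbf 1_{B^c}$ would be feasible in Definition 2. First-order optimality of $w$ would then give $R^2=\int wU\,d\Pi\le\int_{B^c}U\,d\Pi<R^2$, a contradiction.

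**Step 2: the alternative.** Work in the Hilbert space $L^2(w\,d\Pi)$, with inner product $\langle\cdot,\cdot\rangle$. Let $W$ be its isonormal Gaussian process, realized as a series in an orthonormal basis. Thus $W$ is linear and $\mathbb EW(u)W(u')=\langle u,u'\rangle$.

For independent $z,z'\sim P$, let $V=(F(z,\cdot)-F(z',\cdot))/\sqrt2$. Then $|V|\le1$ and $\mathbb EV(\psi)V(\psi')=\Sigma(\psi,\psi')$. For an independent copy $V'$ and a unit vector $u$,
$$\mathbb E\langle V,V'\rangle^2=R^2,\qquad\mathbb E\langle V,u\rangle^2\le R.\tag{7}$$
The second bound is the Cauchy–Schwarz inequality on the product space.

Set $\gamma^2=\eta^2/(32nR)\le\eta^2/32$. With an independent standard normal $\zeta$, let
$$\xi=\gamma W(V)+\sqrt{1-\gamma^2\|V\|^2}\,\zeta .$$
Select $z$ if $\xi>0$, and $z'$ otherwise. Let $P_W$ be the law of the selected profile given $W$. The alternative population uses $P_W$ in place of $P$, with the same $Q$.

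**Step 3: its means move.** The mean under $P_W$ is
$$\mu_W(\psi)=\mu(\psi)+2^{-1/2}\,\mathbb E[V(\psi)\operatorname{sgn}\xi\mid W].$$
Write $\operatorname{sgn}x=\sqrt{2/\pi}\,x+g(x)$ and $\Sigma_\psi=\Sigma(\psi,\cdot)$. By linearity of $W$,
$$\mu_W(\psi)=\mu(\psi)+\frac\gamma{\sqrt\pi}W(\Sigma_\psi)+E_\psi,\qquad E_\psi=2^{-1/2}\,\mathbb E[V(\psi)g(\xi)\mid W].$$
The variable $W(\Sigma_\psi)$ is normal with variance $U(\psi)$.

Let $\xi'$ be built from an independent copy $(V',\zeta')$ and the same $W$. Given $V$ and $V'$, the variables $\xi,\xi'$ are jointly standard normal with correlation $s=\gamma^2\langle V,V'\rangle$. Sheppard's formula $\mathbb E[\operatorname{sgn}\xi\operatorname{sgn}\xi']=\frac2\pi\arcsin s$ gives
$$|\mathbb E\,g(\xi)g(\xi')|=\tfrac2\pi|\arcsin s-s|\le|s|^3 .$$
Using (7) and $|\langle V,V'\rangle|\le1$, we get
$$\mathbb EE_\psi^2=\tfrac12\mathbb E[V(\psi)V'(\psi)g(\xi)g(\xi')]\le\gamma^6R^2.\tag{8}$$

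**Step 4: the panel cannot see the move.** Fix $\psi_0\in B$. Put $u=\Sigma_{\psi_0}/\sqrt{U(\psi_0)}$ and $\xi_0=W(u)$. Generate the panel from $n$ independent pairs as in Step 2, with variables $V_i$ and $\xi_i$.

Given the pairs, $(\xi_0,\dots,\xi_n)$ has law $\mathcal N(0,I+\Theta)$. The matrix $\Theta$ has zero diagonal, and its other entries are $\gamma\langle V_i,u\rangle$ and $\gamma^2\langle V_i,V_l\rangle$. With $x=n\gamma^2R=\eta^2/32$, (7) gives
$$\mathbb E\|\Theta\|_F^2\le x^2+2x\le4x .$$

The total variation distance between $\mathcal N(0,I+\Theta)$ and $\mathcal N(0,I)$ is at most $2\|\Theta\|_F$. This is trivial if $\|\Theta\|_F>1/2$. Otherwise the Kullback–Leibler divergence is $\frac12\sum_i(\lambda_i-\log(1+\lambda_i))\le\frac12\|\Theta\|_F^2$, where the $\lambda_i$ are the eigenvalues of $\Theta$, and Pinsker's inequality applies. The expected distance is therefore at most $4\sqrt x\le\eta$.

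Under $\mathcal N(0,I)$ each pair is resolved by a fair coin. The selected profiles are then i.i.d. from $P$ and independent of $\xi_0$. Everything else the procedure sees is generated from these profiles and the questions by a fixed rule. Hence, given $\psi_0$, the joint law of $(\widehat I,\xi_0)$ is within $\eta$ in total variation of the law under which $\widehat I$ follows $\mathbb P_0$ and $\xi_0$ is an independent standard normal.

**Step 5: conclusion.** Let $t=\eta\gamma R/3$, so that $t^2=\eta^4R/(288n)$. By (8),
$$\mathbb P(|E_{\psi_0}|>t)\le9\gamma^4/\eta^2\le\eta .$$
Consider the event that $|\widehat I|\le t$ and that $\mu(\psi_0)+\gamma\sqrt{U(\psi_0)/\pi}\,\xi_0$ is at distance more than $t$ from $\widehat I$. On this event the interval misses $\mu_W(\psi_0)$ unless $|E_{\psi_0}|>t$.

Under the product law of Step 4, the displayed normal variable falls in any given interval of length $3t$ with probability at most $3t/(\gamma R)=\eta$. So the miscoverage given $\psi_0\in B$, averaged over $W$, is at least $\mathbb P_0(|\widehat I|\le t\mid\psi_0)-3\eta$. Integrate over $B$, and use validity for each $P_W$:
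$$\alpha\ge\mathbb P_0(\psi_0\in B,\ |\widehat I|\le t)-3\eta\ge\beta-\mathbb P_0(|\widehat I|>t)-3\eta .$$
Thus $\mathbb P_0(|\widehat I|>t)\ge2\delta-3\eta>\delta$.

### C.2 The term $1/n^2$

Let $p=\eta/n$, and let $s$ be uniform on $[0,1]$. Add a new profile, with mass $p$, whose responses are $\mathrm{Bernoulli}(s)$. The mean becomes $(1-p)\mu+ps$.

With probability at least $1-\eta$ the panel does not contain the new profile. Given this, the data follow $\mathbb P_0$ and are independent of $s$. An interval of length at most $t=\eta p=\eta^2/n$ then covers with probability at most $\eta$. Hence $\alpha\ge\mathbb P_0(|\widehat I|\le t)-2\eta$, and
$$\mathbb P_0(|\widehat I|>t)\ge1-\alpha-2\eta>\delta .$$

Sections C.1 and C.2 did not use Assumption 1, and they are unchanged if the procedure sees the profiles and any further answers of the panel. This proves part (a).

### C.3 The term $1/(n\sqrt m)$

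Since $\Pi$ has no atoms, we can partition the questions into at least $(m+1)^2/\eta$ cells of equal mass. Assign independent uniform variables on $[-1,1]$ to the cells, and let $u(\psi)$ be the variable of the cell containing $\psi$. With $\theta^2=\eta/(n\sqrt m)$, define
$$Q_u(dy\mid z,\psi)=\big(1+\theta u(\psi)(y-F(z,\psi))\big)\,Q(dy\mid z,\psi).$$
This is a probability distribution. The population mean becomes $\mu(\psi)+\theta u(\psi)v(\psi)$, where $v(\psi)=\mathbb E_z\operatorname{Var}(Y\mid z,\psi)\ge v_0$.

With probability at least $1-\eta$, the $m+1$ questions lie in distinct cells. Condition on such questions and on the profiles. After averaging over $u$, the columns of the response matrix are independent of each other and of $u(\psi_0)$.

Let $\sigma_{ij}^2=\operatorname{Var}(Y\mid z_i,\psi_j)\le1/4$, and let $u',u''$ be independent and uniform on $[-1,1]$. The $\chi^2$-divergence of column $j$ from its law under $\mathbb P_0$ satisfies
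$$1+\chi^2=\mathbb E\prod_i(1+\theta^2u'u''\sigma_{ij}^2)\le\mathbb E\exp\Big(\theta^2u'u''\sum_i\sigma_{ij}^2\Big)\le\exp(\theta^4n^2/32).$$
The last step is Hoeffding's lemma. The Kullback–Leibler divergence of the whole matrix is thus at most $m\theta^4n^2/32\le\eta^2$, and its total variation distance is at most $\eta$.

An interval of length at most $t=\eta\theta v_0$ covers the new mean with probability at most $\eta$. Hence $\alpha\ge\mathbb P_0(|\widehat I|\le t)-3\eta$, and
$$\mathbb P_0(|\widehat I|>t)\ge1-\alpha-3\eta>\delta .$$
Taking the largest of the three values of $t$ proves the main bound.

### C.4 Part (b)

If $\widehat t<q_\beta$, then $\Pi(|\Delta|>\widehat t\,)>\beta$. By independence and validity, $\beta\,\mathbb P_0(\widehat t<q_\beta)\le\alpha$. So $\mathbb P_0(\widehat t\ge q_\beta)\ge2\delta/\beta>\delta$. ∎

## Appendix D. Proof of Corollary 1

Over the hidden group, $\mathbb E\|\Delta\|_2^2\le1/(4\kappa)$. So $\|\Delta\|_2^2\le1/(2\delta\kappa)$ with probability at least $1-\delta/2$, and (1) gives the first claim.

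Let $\beta=\alpha+2\delta$. By the Berry–Esseen theorem, for every $\psi$ and $b>0$,
$$\mathbb P\big(|\Delta(\psi)|\le b/\sqrt\kappa\big)\le C_0\,(b+\kappa^{-1/2})/\sqrt{v_0},$$
where $C_0$ is an absolute constant. Choose $b$ small and $\kappa_0$ large so that the right side is at most $\delta(1-\beta)/2$. By Markov's inequality, with probability at least $1-\delta/2$ we have $\Pi(|\Delta|\le b/\sqrt\kappa)<1-\beta$, and hence $q_\beta\ge b/\sqrt\kappa$. Theorem 2 gives the second claim. ∎
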